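\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathtt{p}}
\newcommand{\q}{\mathtt{q}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\rl}[1]{\textsc{(#1)}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\title{Causal Consistency for Fully Decoupled Multiparty Rollbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mezzina and P\'erez introduced a reversible calculus of asynchronous, higher-order multiparty sessions. Their causal consistency theorem concerns an auxiliary semantics in which each communication is done and undone atomically. We prove causal consistency directly for a \emph{fully decoupled} semantics: over peer-to-peer queues, steps of different parties always commute, whether they go forward or backward, and messages carry no keys. The semantics uses anonymous \emph{permits}, one for each unread message. Causal consistency holds for arbitrary local types and for every queue discipline given by a partial commutation. Two counterexamples show that the original rules must be changed for such a result. We also prove that permits are unavoidable: every decoupled reversible channel has at least $N+1$ states when $N$ messages are unread, and ours has exactly $N+1$. Finally, on a network with delays, permits yield a rollback procedure that undoes precisely the consequences of given actions, in a time that is worst-case optimal up to two message delays.
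\end{abstract}

\section{Introduction}

We study how to undo computation steps in message-passing systems whose parties follow a multiparty protocol~\cite{HYC08} and have no common point of control. The accepted correctness criterion is \emph{causal consistency}~\cite{DK04}. It says that two executions from the same state end in the same state exactly when they differ only in the order of concurrent steps and in steps that were done and undone. One consequence is that rollbacks create no states beyond those of ordinary execution.

Mezzina and P\'erez~\cite{MP21} brought this criterion to asynchronous multiparty sessions with abstraction passing. In their model, the monitors that enforce the protocol also serve as memories. They give a \emph{decoupled} semantics, in which sender and receiver move separately, and an \emph{atomic} one, in which they move together. Their causal consistency theorem is about the atomic semantics. The decoupled semantics is linked to it by a barbed bisimulation, and they acknowledge that a reader may object to this indirect route~\cite[\S3.2]{MP21}. Moreover, their rollbacks are only partly decoupled, since each begins with a joint step of two monitors.

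Causal consistency has also been proved for asynchronous calculi based on Erlang~\cite{LNPV18}, Go~\cite{OYYM26}, and CCS~\cite{MMP26}. These calculi attach a unique key to every message, and they all contain the same race. While a message is in transit, its sender may retract it and the other side may take it, and either step disables the other. An implementation has to arbitrate between the two parties, so reversibility introduces a distributed conflict that forward execution does not have. We show that this conflict can be removed without weakening causal consistency, and we determine the cost of removing it.

\subsubsection*{Contributions}
\begin{enumerate}
\item We give a semantics without message keys for multiparty sessions with threads, recursion, labelled choice, and abstraction passing. Over peer-to-peer queues, any two steps that involve no common thread or monitor commute (Corollary~\ref{c:dec}).

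\item We prove causal consistency for the individual steps of this semantics (Theorem~\ref{t:cc}). The local types need not be projections of a global type, and the queue discipline is arbitrary. We also show that a set of actions can be undone if and only if it is closed under consequences (Theorem~\ref{t:exact}).

\item We show that the decoupled rules of~\cite{MP21} reach states that no forward execution reaches, and that the atomic theorem of~\cite{MP21} fails when a participant has two threads (Proposition~\ref{p:counter}). Our proof yields a corrected atomic theorem (Corollary~\ref{c:atomic}).

\item We prove a lower bound for all decoupled reversible semantics of a channel. Ours attains it, both in the number of states and in the number of steps needed to undo a communication (Theorem~\ref{t:lower}).

\item We realise the semantics over FIFO links with delays, and give a rollback procedure that tolerates overlapping requests and continued forward execution. With $n$ participants it finishes within $H+n+1$ delays, where $H$ is the largest number of messages on a causal chain to be undone. In the worst case $H+n-1$ delays are necessary (Theorem~\ref{t:roll} and Proposition~\ref{p:time}).
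\end{enumerate}

The main idea comes from escrow techniques for databases~\cite{ONe86,BG94}. Each unread message accounts for one \emph{permit}, held by the sender or by the receiver. Reading the oldest message costs a permit, and so does retracting the newest. Permits need not name a message: if both parties hold one, then two messages are unread, and the two operations cannot collide.

\subsubsection*{Organization}
Section~\ref{s:model} defines the model. Section~\ref{s:main} proves causal consistency, compares it with the atomic result, and gives the lower bound. Section~\ref{s:disc} treats networks with delays and discusses related work. Section~\ref{s:conc} concludes.

\section{Reversible Multiparty Protocols with Permits}\label{s:model}

Types and processes follow~\cite{MP21}. We simplify the presentation in three ways: received values are substituted instead of stored, a thread may use any endpoint it holds, and fresh names are chosen canonically. The substantial changes are the permits and the content of the memories.

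\subsection{Local Types and Protocols}

Let $\p,\q$ range over participants, $l$ over choice labels, and $U$ over value types. Local types are
\[
T ::= \q!\ang{U}.T \;\mid\; \q?\ang{U}.T \;\mid\; \q\oplus\{l_i:T_i\}_{i\in I} \;\mid\; \q\,\&\,\{l_i:T_i\}_{i\in I} \;\mid\; \mu X.T \;\mid\; X \;\mid\; \mathsf{end}.
\]
The labels in a choice are distinct, and types are identified up to unfolding. For every value $V$ and every $j\in I$, types have the actions
\[
\q!\ang{U}.T\xrightarrow{\q!V}T,\quad
\q?\ang{U}.T\xrightarrow{\q?V}T,\quad
\q\oplus\{l_i:T_i\}\xrightarrow{\q!l_j}T_j,\quad
\q\,\&\,\{l_i:T_i\}\xrightarrow{\q?l_j}T_j .
\]
A \emph{protocol} is a finite family $(\p_i:T_i)_i$ with distinct $\p_i$, in which each type mentions only the other participants of the family. We fix an arbitrary set of \emph{admissible} protocols. In~\cite{MP21} these are the families of projections of a global type.

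\subsection{Processes and Configurations}

Let $a$ range over shared names and $s$ over session names. Let $u$ range over variables, shared names, and \emph{endpoints} $s[\p]$. A value $V$ is a constant, a variable, a shared name, or an abstraction $\lambda x.P$. Processes are
\begin{align*}
P,Q ::={}& u!\ang{V}.P \;\mid\; u?(x).P \;\mid\; u\triangleleft\{l_i.P_i\}_{i\in I} \;\mid\; u\triangleright\{l_i:P_i\}_{i\in I}\\
 \mid{}& (P\,|\,Q) \;\mid\; V\,u \;\mid\; (\nu a)P \;\mid\; \mu X.P \;\mid\; X \;\mid\; \nil,
\end{align*}
taken up to renaming of bound identifiers and unfolding of recursion. Their actions are
\[
u!\ang{V}.P\xrightarrow{u!V}P,\quad
u?(x).P\xrightarrow{u?V}P\{V/x\},\quad
u\triangleleft\{l_i.P_i\}\xrightarrow{u!l_j}P_j,\quad
u\triangleright\{l_i:P_i\}\xrightarrow{u?l_j}P_j .
\]
A \emph{service} is a request $a!\ang{x:T}.P$ or an acceptance $a?(x:T).P$, where $P$ contains no endpoint.

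A \emph{channel} is a triple $c=(s,\p,\q)$, with sender $\p$ and receiver $\q\neq\p$. A \emph{message} is a pair $m=(c,v)$, where $v$ is a value or a choice label.

\begin{definition}[Queue Disciplines]
A \emph{discipline} is a reflexive and symmetric \emph{dependence} relation on the channels of each session. Words of messages are identified up to exchanging adjacent messages on independent channels. In the \emph{peer-to-peer} discipline, each channel depends only on itself.
\end{definition}

The peer-to-peer discipline amounts to one FIFO queue per channel, as in~\cite[\S4.1]{MP21}. In~\cite[\S2.3]{MP21}, two channels are dependent when they have the same sender or the same receiver. Mailboxes and a single totally ordered queue are further instances. We fix any discipline. Words then form a trace monoid~\cite{DR95}, which is cancellative and has the following standard properties, together with their mirror images.
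\begin{itemize}
\item[(Q1)] A word can be written $w\,m$ if and only if some occurrence of $m$ in it is followed only by messages on channels independent of that of $m$. This occurrence is the last on its channel.
\item[(Q2)] If a word can be written both $w_1m$ and $w_2m'$ with $m\neq m'$, then the two channels are independent and the word can be written $w\,m\,m'$.
\item[(Q3)] If a word can be written both $m\,w_1$ and $w_2m'$, using different occurrences, then it can be written $m\,w\,m'$.
\end{itemize}

There are two kinds of \emph{components}. A \emph{thread} $\ell$ is named by a root location followed by a word over $\{1,2\}$. A \emph{monitor} is named by an endpoint $s[\p]$.

\begin{definition}[Configurations]
A configuration $M$ consists of:
\begin{itemize}
\item for each component, a \emph{state}, made of a \emph{content} and a finite \emph{stack} of records. The content is a service or a process for a thread, a local type for a monitor, and $\bot$ for a component not in use;
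\item for each session, a queue $h\star k$, where the words $h$ and $k$ hold the messages that are read and unread, respectively;
\item for each channel $c=(s,\p,\q)$, natural numbers $\alpha_c$ and $\beta_c$, which count the permits held at $s[\p]$ and at $s[\q]$.
\end{itemize}
It is \emph{initial} if finitely many root locations contain services, all other contents are $\bot$, all stacks and queues are empty, and all counters are zero.
\end{definition}

\subsection{A Fully Decoupled Semantics}

We name a session by the data of the step that opens it. Thus $s=(a,(\ell_i,\p_i,T_i)_{1\le i\le n})$, where the $\ell_i$ are distinct root locations and $(\p_i:T_i)_i$ is admissible.

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{llll}
\text{Rule}&\text{Label}&\text{Components and their contents}&\text{Queue and counters}\\ \hline
\rl{Init}&\mathsf{init}(s)&\ell_1:\ a!\ang{x:T_1}.P\mapsto P\{s[\p_1]/x\}\\
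&&\ell_i:\ a?(x:T_i).P\mapsto P\{s[\p_i]/x\}\quad(i\ge2)\\
&&s[\p_i]:\ \bot\mapsto T_i\quad(i\ge1)\\ \hline
\rl{Beta}&\mathsf{beta}(\ell)&\ell:\ (\lambda x.P)\,u\mapsto P\{u/x\}\\
\rl{New}&\mathsf{new}(\ell)&\ell:\ (\nu a)P\mapsto P\{a_{\ell,j}/a\}\\
\rl{Spawn}&\mathsf{spawn}(\ell)&\ell:\ P|Q\mapsto\nil,\quad \ell1:\ \bot\mapsto P,\quad \ell2:\ \bot\mapsto Q\\ \hline
\rl{Out}&\mathsf{out}(\ell,c,v)&\ell:\ P\mapsto P'\text{ if }P\xrightarrow{s[\p]!v}P'& h\star k\mapsto h\star k\,m\\
&&s[\p]:\ T\mapsto T'\text{ if }T\xrightarrow{\q!v}T'&\alpha_c\mapsto\alpha_c+1\\ \hline
\rl{Grant}&\mathsf{grant}(c)&\text{none}&\alpha_c\mapsto\alpha_c-1\\
&&&\beta_c\mapsto\beta_c+1\\ \hline
\rl{In}&\mathsf{in}(\ell,c,v)&\ell:\ P\mapsto P'\text{ if }P\xrightarrow{s[\q]?v}P'& h\star m\,k\mapsto h\,m\star k\\
&&s[\q]:\ T\mapsto T'\text{ if }T\xrightarrow{\p?v}T'&\beta_c\mapsto\beta_c-1
\end{array}
\]
\caption{Forward rules. Here $c=(s,\p,\q)$ and $m=(c,v)$. In \rl{New}, $a_{\ell,j}$ is a reserved name and $j$ is the height of the stack of $\ell$. The label of \rl{Spawn} also carries $P$ and $Q$, which we leave implicit.}\label{f:rules}
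\end{figure}

Figure~\ref{f:rules} gives the forward rules. A label $\eta$ determines a set of components and, for each of them, a partial function on its states, called its \emph{$\eta$-update}. The update changes the content as shown and pushes the record $(\eta,\text{old content})$ on the stack.
\begin{itemize}
\item The \emph{forward} transition with label $\eta$ applies the $\eta$-update to every component of $\eta$ and performs the operations in the last column.
\item The \emph{backward} transition with label $\ov\eta$ requires a record with label $\eta$ on top of the stack of every component of $\eta$. It pops these records, restores the old contents, and performs the inverses of the operations in the last column.
\end{itemize}
A transition exists only if all these operations are defined and no counter becomes negative. By cancellativity, it is determined by its source and its label. We call the backward rules \rl{ROut}, \rl{RGrant}, \rl{RIn}, and so on. Thus \rl{ROut} spends a permit of the sender and removes the newest message on $c$, while \rl{RGrant} returns a permit from the receiver to the sender.

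Rules \rl{Out} and \rl{In} also cover selection and branching. They cover delegation too, since $\ell$ may have received its endpoint inside an abstraction. The stack of a monitor corresponds to the part of the type before the cursor in~\cite{MP21}. In addition, it tells which thread performed each action.

Transitions by \rl{Grant} and \rl{RGrant} are \emph{permit transitions}, and all others are \emph{program transitions}. The \emph{owners} of a program transition are its components. On $c=(s,\p,\q)$, the owner of \rl{Grant} is $s[\p]$ and the owner of \rl{RGrant} is $s[\q]$.

\begin{example}\label{e:two}
Consider the protocol in which $\p$ sends two numbers to $\q$, implemented by
\[
x!\ang{1}.x!\ang{2}.\nil\qquad\text{and}\qquad y?(z_1).y?(z_2).\nil .
\]
Write $(h\star k;\alpha,\beta)$ for the state of the channel. The rules \rl{Init}, \rl{Out}, \rl{Grant}, \rl{Out} lead to $(\varepsilon\star 1\,2;1,1)$. Now $\q$ may read $1$ and $\p$ may retract $2$. Both orders lead to $(1\star\varepsilon;0,0)$. To undo the first communication as well, $\q$ applies \rl{RIn} and \rl{RGrant}, and then $\p$ applies \rl{ROut}.
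\end{example}

\section{Main Results}\label{s:main}

We proceed in four steps. We first prove causal consistency. We then determine which actions can be undone. Next we return to the atomic semantics of~\cite{MP21}. Finally, we show that permits cannot be avoided.

A configuration is \emph{reachable} if forward and backward transitions lead to it from an initial one. We consider only reachable configurations.

\subsection{Causal Consistency}

\begin{lemma}[Invariants]\label{l:inv}
\leavevmode
\begin{enumerate}
\item[(a)] The state of each component results from its initial state by a sequence of updates.
\item[(b)] For each channel $c$, the number of unread messages on $c$ is $\alpha_c+\beta_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both hold initially. For (a), a forward transition extends the sequence, and popping a record cancels its last update. For (b), \rl{Out} and \rl{RIn} raise both quantities by one, \rl{In} and \rl{ROut} lower both by one, and the other rules change neither.
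\end{proof}

\begin{lemma}[Loop]\label{l:loop}
$M\xrightarrow{\eta}N$ if and only if $N\xrightarrow{\ov\eta}M$.
\end{lemma}
\begin{proof}
The operations on queues and counters are mutually inverse, and a pop cancels an update. Conversely, by Lemma~\ref{l:inv}(a), a state whose top record has label $\eta$ is the $\eta$-update of the state obtained by popping that record.
\end{proof}

We write $\ov t$ for the inverse of a transition $t$.

\begin{definition}[Stamps and Concurrency]
The \emph{stamp} of a transition consists of its components and of the counter that it decreases, if any. Two coinitial transitions are in \emph{conflict} if
\begin{enumerate}
\item[(i)] their stamps intersect, or
\item[(ii)] they act on dependent channels, and either both use rules among \rl{Out}, \rl{ROut} or both use rules among \rl{In}, \rl{RIn}.
\end{enumerate}
Otherwise they are \emph{concurrent}.
\end{definition}

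Conflict depends only on labels. Notice that \rl{ROut} and \rl{In} on the same channel are concurrent whenever their threads differ.

\begin{lemma}[Square]\label{l:square}
Let $t_1:M\to M_1$ and $t_2:M\to M_2$ be concurrent. Then there are a configuration $N$ and transitions $t_2/t_1:M_1\to N$ and $t_1/t_2:M_2\to N$ with the labels of $t_2$ and $t_1$, respectively.
\end{lemma}
\begin{proof}
The transitions have no component in common, so their effects on components commute. No counter is decreased by both, so their counter operations can be performed in either order, with the same result. It remains to treat two transitions that act on the same queue $h\star k$, with messages $m$ and $m'$.

\emph{Both use \rl{Out} or \rl{ROut}.} The channels are independent, so $mm'=m'm$. Two appends therefore commute. If $m$ is appended and $m'$ is removed, then $k=w\,m'$, and both orders give $w\,m$. If both are removed, then $k=w\,m\,m'=w\,m'\,m$ by (Q2), and both orders give $w$.

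\emph{Both use \rl{In} or \rl{RIn}.} The channels are again independent. The transitions add or remove messages at the right end of $h$ and at the left end of $k$. The preceding argument applies to $h$, and its mirror image applies to $k$.

\emph{One of each kind.} Only one transition acts on $h$, and they act on opposite ends of $k$. If at least one of them adds a message to $k$, the operations commute by associativity. Otherwise \rl{In} removes $m$ on the left and \rl{ROut} removes $m'$ on the right. If the channels differ, these are different occurrences. If both channels are $c$, then $\alpha_c\ge1$ and $\beta_c\ge1$, since both transitions are enabled. By Lemma~\ref{l:inv}(b), $k$ has at least two messages on $c$, so the first and the last are again different occurrences. By (Q3), $k=m\,w\,m'$, and both orders give $w$.
\end{proof}

\begin{corollary}[Full Decoupling]\label{c:dec}
Under the peer-to-peer discipline, any two coinitial transitions without a common owner are concurrent, and hence commute.
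\end{corollary}
\begin{proof}
Let $c=(s,\p,\q)$. Every transition that decreases $\alpha_c$, or uses \rl{Out} or \rl{ROut} on $c$, is owned by $s[\p]$. Every transition that decreases $\beta_c$, or uses \rl{In} or \rl{RIn} on $c$, is owned by $s[\q]$. Hence conflicting transitions have a common owner.
\end{proof}

Under other disciplines, the only further conflicts are those in clause (ii). They reflect the ordering that the discipline already imposes on forward execution.

\begin{lemma}[Backward Concurrency]\label{l:back}
Distinct coinitial backward transitions are concurrent.
\end{lemma}
\begin{proof}
Their labels differ. They share no component, because its top record would have to carry both labels. Among backward rules, only \rl{RGrant} on $c$ decreases $\beta_c$, and it has a single label. Only \rl{ROut} on $c$ decreases $\alpha_c$, and two such transitions would share a monitor. So the stamps are disjoint.

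Suppose that both transitions use \rl{ROut} in one session. Their monitors differ, so their messages differ. Both messages can be written at the right end of $k$, so their channels are independent by (Q2). For two uses of \rl{RIn}, argue in the same way with $h$.
\end{proof}

A \emph{trace} $\rho$ is a finite sequence of composable transitions. We write $\rho;\rho'$ for composition, $\ov\rho$ for the inverse trace, and $\varepsilon$ for an empty trace. Traces are \emph{coinitial} if they have the same source, and \emph{cofinal} if they have the same target.

\begin{definition}[Causal Equivalence]\label{d:eq}
The relation $\asymp$ is the least equivalence on traces that is closed under composition and satisfies $t;\ov t\asymp\varepsilon$ for every forward or backward $t$, and $t_1;t_2/t_1\asymp t_2;t_1/t_2$ for all concurrent $t_1,t_2$.
\end{definition}

The passage from the preceding lemmas to the theorem follows Danos and Krivine~\cite{DK04}, in the short form due to Lanese, Phillips, and Ulidowski~\cite{LPU24}.

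\begin{lemma}[Rearranging]\label{l:rearr}
Every trace is causally equivalent to a backward trace followed by a forward trace.
\end{lemma}
\begin{proof}
We use induction on the number of pairs formed by a forward transition and a later backward one. If there is such a pair, the trace contains $t;u$ with $t$ forward and $u$ backward. If $u=\ov t$, delete both. Otherwise $\ov t$ and $u$ are concurrent by Lemma~\ref{l:back}. Put $u'=u/\ov t$ and $t'=\ov t/u$, which are both backward. Then
\[
t;u\;\asymp\;t;u;t';\ov{t'}\;\asymp\;t;\ov t;u';\ov{t'}\;\asymp\;u';\ov{t'} .
\]
In both cases the number of pairs decreases.
\end{proof}

\begin{theorem}[Causal Consistency]\label{t:cc}
For every set of admissible protocols and every queue discipline, two coinitial traces are cofinal if and only if they are causally equivalent. Moreover, every configuration reachable from an initial configuration $M_0$ is reachable from $M_0$ by forward transitions alone.
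\end{theorem}
\begin{proof}
No backward transition leaves $M_0$, since its stacks are empty and its counters are zero. With Lemma~\ref{l:rearr}, this gives the second claim. By Lemma~\ref{l:loop}, no forward transition enters $M_0$.

Equivalent traces are cofinal by definition. Conversely, let $\rho_1,\rho_2$ be coinitial and cofinal, and let $\sigma$ lead from an initial $M_0$ to their source. Rearrange the trace $\sigma;\rho_1;\ov{\rho_2};\ov\sigma$, which goes from $M_0$ to $M_0$. Both parts of the result must be empty, so this trace is equivalent to $\varepsilon$. Composing with $\ov\sigma$ on the left and $\sigma;\rho_2$ on the right, and cancelling inverses, gives $\rho_1\asymp\rho_2$.
\end{proof}

\subsection{Connecting Rollbacks and Ordinary Asynchronous Execution}

We now show that permits exclude no behaviour of the processes. The \emph{plain semantics} is obtained by deleting the counters and the permit transitions. Its forward part is the usual asynchronous semantics, with histories recorded. Let $M^-$ be $M$ without its counters.

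\begin{proposition}\label{p:plain}
Permit transitions leave $M^-$ unchanged, and every program transition $M\to N$ gives a plain transition $M^-\to N^-$ with the same label. Conversely, every plain transition of $M^-$ arises in this way, after at most one permit transition of $M$ in the same direction.
\end{proposition}
\begin{proof}
The first claim is immediate. Among program transitions, only \rl{In} and \rl{ROut} test a counter. Their plain versions need an unread message on the channel $c$, so $\alpha_c+\beta_c\ge1$. If the required counter is zero, the other is positive. Then \rl{Grant} enables \rl{In}, and \rl{RGrant} enables \rl{ROut}.
\end{proof}

\begin{definition}[Causal Order]
Let $\rho$ be a forward trace from an initial configuration. Its \emph{events} are its occurrences of program transitions. The \emph{causal order} is the least partial order that puts an event $e$ below a later event $f$ whenever
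\begin{enumerate}
\item[(i)] they share a component, or
\item[(ii)] they are both outputs, or both inputs, on dependent channels, or
\item[(iii)] $f$ \emph{matches} $e$: for some $j$, they are the $j$th output and the $j$th input on one channel.
\end{enumerate}
\end{definition}

For single-threaded participants without delegation and peer-to-peer queues, this is the happened-before order of Lamport~\cite{Lam78}. A backward transition \emph{undoes} the event whose records it pops. The proof below shows that these records do come from a single event.

\begin{theorem}[Causal Safety and Liveness]\label{t:exact}
Let $\rho$ be a forward trace from an initial configuration to $M$. A set of events of $\rho$ is the set undone by some backward trace from $M$ if and only if it is upward closed. Its events can be undone in exactly those orders in which each event comes after all events above it.
\end{theorem}
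\begin{proof}
By Proposition~\ref{p:plain}, we may work in the plain semantics. At the end of $\rho$, the stack of each component lists the events that involve it. In each session, $h$ is the word of the messages of the inputs and $hk$ is the word of the messages of the outputs, both in the order of $\rho$.

\emph{Only maximal events can be undone.} Suppose that $\ov\eta$ is enabled, and let $e$ be the last event with label $\eta$. All events with this label have the same components. Hence $e$ pushed the top record of each of them, and no later event is related to $e$ by (i). Suppose that $e$ is an input of $m$. It is the last input on its channel, and $h=w\,m$. By (Q1), no later input is on a dependent channel. Suppose that $e$ is an output of $m$. Then $k=w\,m$, and the same argument applies to $hk$. As $k$ contains a message on this channel, there are fewer inputs than outputs on it, so no input matches $e$. Thus $e$ is maximal.

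\emph{Every maximal event $e$ can be undone.} We move $e$ to the end of $\rho$, by exchanging it repeatedly with the next event $f$. The two events share no component, so only their queue operations matter. Two outputs, or two inputs, are on independent channels and commute. An input followed by an output can always be exchanged. Suppose that $e$ appends $m$ to $k$ and $f$ then reads $m'$. Since $f$ does not match $e$, it reads an occurrence other than the appended one. By (Q3) and cancellation, $k=m'w$, so the input can be done first, with the same result. Once $e$ is last, the inverse of its transition undoes it.

The configuration so reached is the target of $\rho$ with $e$ deleted. The causal order of this shorter trace is the restriction of that of $\rho$. Induction on the number of undone events completes the proof.
\end{proof}

\subsection{The Atomic Semantics Revisited}

One might hope to prove Theorem~\ref{t:cc} for the rules of~\cite{MP21} as they stand. We show that this is impossible. We add a subscript $0$ to the names of those rules, and recall what we need of them.

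A monitor in~\cite{MP21} holds a local type with a cursor, a store, and a tag. It does not record which thread performed a communication. Rule \rl{Out}$_0$ appends a message to $k$, and \rl{In}$_0$ moves the first message of $k$ to $h$. Rule \rl{RollS}$_0$ tags the monitors of $\p$ and $\q$ if the last action of $\p$ is an output to $\q$ and the last action of $\q$ is an input from $\p$ of the same type. At a tagged monitor, \rl{RIn}$_0$ moves a message from $h$ to the front of $k$ and restores the input prefix. At a tagged monitor, \rl{ROut}$_0$ removes the \emph{first} message of $k$ and prefixes the process with an output of its value. Both rules clear the tag and move the cursor back.

In the atomic semantics, \rl{AC}$_0$ performs an output and an input together, with stamp $\{\p,\q\}$. Every stamp contains a participant, and transitions are concurrent when their stamps are disjoint. Causal equivalence is generated as in Definition~\ref{d:eq}.

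\begin{proposition}\label{p:counter}
\leavevmode
\begin{enumerate}
\item[(a)] In the decoupled semantics of~\cite[\S2.3]{MP21}, an initial configuration with two single-threaded participants can reach a configuration that it cannot reach by forward steps.
\item[(b)] In the atomic semantics of~\cite[\S3.1]{MP21}, there are coinitial and cofinal forward traces that are not causally equivalent.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take the processes of Example~\ref{e:two}. After two outputs and one input, the queue is $1\star2$. Rule \rl{RollS}$_0$ applies, although the two last actions concern different messages. Then \rl{RIn}$_0$ gives the queue $\varepsilon\star1\,2$. Next, \rl{ROut}$_0$ gives $\varepsilon\star2$ and leaves $\p$ with $s[\p]!\ang1.\nil$. One output and two inputs now end the session with $z_1=2$ and $z_2=1$ in the store of $\q$. In forward executions, messages on one channel keep their order, so $z_1$ is never bound to $2$.

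(b) Take the protocol in which $\p$ sends three numbers to $\q$. Let $\q$ perform three inputs, and let $\p$ run
\[
x!\ang1.\nil\;\mid\;x!\ang1.x!\ang2.\nil .
\]
Let $M$ be the configuration after the session is opened and the two threads are spawned. Let $\rho_1=t;t'$ apply \rl{AC}$_0$ to the left thread and then to the right one. Let $\rho_2$ use the opposite order. Both traces end with the threads $\nil$ and $s[\p]!\ang2.\nil$, the same monitors, and the queue $1\,1\star\varepsilon$. So they are cofinal. Their middle configurations are not structurally congruent, since only that of $\rho_1$ has a thread with two output prefixes.

Every stamp in this system contains $\p$ or $\q$. Hence neither $t$ nor $\ov t$ occurs in any instance of the law for concurrent transitions. The number of occurrences of $t$ in a trace, minus that of $\ov t$, is therefore invariant under $\asymp$. It is $1$ for $\rho_1$ and $0$ for $\rho_2$.
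\end{proof}

Part (b) contradicts the causal consistency theorem of~\cite[\S3.2]{MP21}, which is stated for the calculus with parallel composition. The variant in~\cite[\S4.1]{MP21} retracts the newest message and so escapes (a), but it keeps the joint tagging step and the same monitors.

With our memories the atomic theorem holds. Call \emph{atomic transitions} those given by \rl{Init}, \rl{Beta}, \rl{New}, and \rl{Spawn}, the blocks
\[
\mathsf{out}(\ell,c,v);\ \mathsf{grant}(c);\ \mathsf{in}(\ell',c,v)\qquad(\ell\ne\ell'),
\]
and the inverses of all these. Call two of them concurrent if they share no component.

\begin{corollary}[Atomic Causal Consistency]\label{c:atomic}
Suppose that dependent channels always share a participant, as in both disciplines of~\cite{MP21}. On configurations reachable by atomic transitions, coinitial atomic traces are cofinal if and only if they are causally equivalent as atomic traces.
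\end{corollary}
\begin{proof}
It suffices to check Lemmas~\ref{l:loop}, \ref{l:square}, and~\ref{l:back} for atomic transitions, since the proofs of Lemma~\ref{l:rearr} and Theorem~\ref{t:cc} then apply unchanged. The first holds by definition. If two atomic transitions share no component, then no label of one conflicts with a label of the other, and repeated use of Lemma~\ref{l:square} closes the square. Finally, a backward block needs its output label and its input label on top of their respective components. So two coinitial backward atomic transitions that share a component share a label. For blocks, this label determines the channel, hence both monitors, hence the other label. The two transitions therefore coincide.
\end{proof}

Theorem~\ref{t:cc} also covers executions with no atomic counterpart. If $\p$ and $\q$ both send to each other before they receive, the session runs to completion in our semantics, while no atomic communication is ever enabled.

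\subsection{Permits Are Necessary}

Fix $N\ge1$, and consider the session in which $\p$ sends $N$ fixed constants to $\q$, who reads them. The next definition describes an arbitrary decoupled reversible semantics for this session. It puts no restriction on the use of keys, memories, or auxiliary steps.

\begin{definition}[Decoupled Models]
A \emph{decoupled model} consists of a set $X$ of states, relations $\to_\p$ and $\to_\q$ on $X$, and functions $O,I:X\to\{0,\dots,N\}$, which count the outputs and inputs currently performed. We require:
\begin{itemize}
\item[(M1)] $I\le O$. The relation $\to_\p$ preserves $I$. The relation $\to_\q$ preserves $O$ and changes $I$ by at most one.
\item[(M2)] If $x\to_\p y$ and $x\to_\q z$, then $y\to_\q w$ and $z\to_\p w$ for some $w$.
\item[(M3)] The union of $\to_\p$ and $\to_\q$ is symmetric.
\item[(M4)] There are states $x_0\to_\p^*x_1\to_\p^*\cdots\to_\p^*x_N$ with $I(x_0)=0$ and $O(x_j)=j$, such that $\to_\q^*$ leads from each $x_j$ to a state with $I=j$.
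\end{itemize}
\end{definition}

Condition (M2) is full decoupling and (M3) is the Loop Lemma. Condition (M4) is asynchrony: $\p$ can send without help from $\q$, and $\q$ can read what has been sent without further help from $\p$. Define
\[
C(x)=\max\{I(y): x\to_\q^*y\},
\]
the number of inputs that $\q$ can reach on its own. By (M1), $I\le C\le O$.

\begin{theorem}[Optimality]\label{t:lower}
In every decoupled model:
\begin{enumerate}
\item[(a)] Every triple $(i,j,o)$ with $0\le i\le j\le o\le N$ is a value of $(I,C,O)$. Hence at least $o-i+1$ states have $i$ inputs and $o$ outputs.
\item[(b)] Each step changes at most one of $I$, $C$, $O$. Hence every path from a state with $I=O=i$ to a state with $I=O=i-1$ has at least three steps.
\end{enumerate}
The semantics of Section~\ref{s:model}, restricted to the open session, is a decoupled model that attains both bounds.
\end{theorem}
\begin{proof}
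A step of $\q$ cannot increase $C$, by the definition of $C$. A step of $\p$ cannot decrease it. Indeed, let $x\to_\p x'$ and $x\to_\q^*y$. By (M2), there is $y'$ with $x'\to_\q^*y'$ and $y\to_\p y'$, and then $I(y')=I(y)$.

Write $x\sim y$ if $x\to_\p^*y$ and $y\to_\p^*x$. Such states have the same values of $I$ and $C$. We claim that
\begin{equation}\label{e:claim}
x\to_\p^*z\quad\text{implies}\quad z\to_\q^*y\ \text{ for some }y\sim x .
\end{equation}
We use induction on the length $L$ of the path. If $L=0$, take $y=x$. Otherwise let $x\to_\p x'$ be its first step. By (M3), $x'\to_\p x$ or $x'\to_\q x$. In the first case $x'\sim x$, and we apply the induction hypothesis to the rest of the path. In the second case, $L-1$ uses of (M2) give a state $z'$ with $z\to_\q z'$ and a path of $L-1$ steps of $\p$ from $x$ to $z'$. We apply the induction hypothesis to this path.

(a) By (M4), steps of $\q$ lead from $x_j$, where $I=0$, to a state with $I=j$. By (M1), this path passes through a state $x$ with $I(x)=i$. We have $C(x)=j$, because $O(x)=j$. Since $x_j\to_\p^*x_o$, repeated use of (M2) gives a state $z$ with $x\to_\p^*z$ and $x_o\to_\q^*z$. In particular $O(z)=o$. The state $y$ given by~\eqref{e:claim} has $I(y)=i$, $C(y)=j$, and $O(y)=o$.

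(b) By (M1), no step changes both $I$ and $O$. Consider a step between $x$ and $y$, in either direction, with $C(x)<C(y)$. By (M3), there are steps in both directions. The step from $x$ to $y$ must belong to $\p$, so $I(x)=I(y)$. The step from $y$ to $x$ must belong to $\q$, so $O(x)=O(y)$. A path as in the statement has to change all three quantities.

In our semantics, let $\to_\p$ consist of \rl{Out}, \rl{ROut}, \rl{Grant}, and let $\to_\q$ consist of \rl{In}, \rl{RIn}, \rl{RGrant}. Conditions (M1)--(M3) follow from Lemmas~\ref{l:inv}, \ref{l:square}, and~\ref{l:loop}. For (M4), alternate \rl{Out} and \rl{Grant}. By forward reachability, a configuration is determined by $i$, $o$, and $\beta_c$, where $0\le\beta_c\le o-i$. Example~\ref{e:two} undoes a communication in three steps.
\end{proof}

In our semantics $C-I=\beta_c$ and $O-C=\alpha_c$. So the two permit counters can be read off the states of every decoupled model, and they take all their possible values there.

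\medskip
\noindent\textbf{In summary,} the decoupled semantics is itself causally consistent (Theorem~\ref{t:cc}), it allows exactly the causally correct rollbacks (Theorem~\ref{t:exact}), and on a channel it has as few states as decoupling allows (Theorem~\ref{t:lower}).

\section{Discussion and Related Work}\label{s:disc}

\subsection{A Network Semantics}

The rules of Section~\ref{s:model} modify queues and counters without delay. We now show that this hides no synchronization. Here and in \S\ref{s:demand} the discipline is peer-to-peer, so a queue is a family of lists $h_c\star k_c$, one for each channel.

In a \emph{network configuration}, the sender on $c$ keeps $\alpha_c$, and the receiver keeps $h_c$, $k_c$, and $\beta_c$. A FIFO \emph{link} carries packets from the sender to the receiver. A number $\gamma_c$ counts the permits travelling back. The rules change as follows.
\begin{itemize}
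\item \rl{Out}, \rl{ROut}, and \rl{Grant} act on components and on $\alpha_c$ as before, but do not access the receiver's data. They append to the link the packet $m$, $\mathsf{drop}$, or $\mathsf{permit}$, respectively.
\item \rl{In} and \rl{RIn} act as before, on the receiver's data. \rl{RGrant} moves a permit from $\beta_c$ to $\gamma_c$.
\item A \emph{delivery} moves a permit from $\gamma_c$ to $\alpha_c$, or consumes the first packet of a link. Delivering $m$ appends it to $k_c$. Delivering $\mathsf{drop}$ deletes the last element of $k_c$. Delivering $\mathsf{permit}$ increases $\beta_c$.
\end{itemize}
Let $\lfloor K\rfloor$ be the result of performing all pending deliveries in a network configuration $K$.

\begin{proposition}\label{p:net}
Let $K$ be reachable in the network semantics. Then $\lfloor K\rfloor$ is defined and reachable. Deliveries do not change $\lfloor K\rfloor$, and any other step $K\to K'$ gives a transition $\lfloor K\rfloor\to\lfloor K'\rfloor$ with the same label. Every transition of $\lfloor K\rfloor$ can be taken by $K$ after deliveries.
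\end{proposition}
\begin{proof}
The last claim is immediate. We prove the others by induction on the run, together with the following invariant: every prefix of the link of $c$ can be delivered, and leaves a nonnegative \emph{slack} $|k_c|-\beta_c$. Deliveries preserve the invariant and $\lfloor K\rfloor$. Rules that involve no channel need no argument.

By Lemma~\ref{l:inv}(b) for $\lfloor K\rfloor$, the slack after the whole link is $\alpha_c+\gamma_c$. A step of the sender adds one packet, so only the new final slack has to be checked. \rl{Out} raises it. \rl{Grant} and \rl{ROut} lower it by one, but require $\alpha_c\ge1$. In the case of \rl{ROut}, $\lfloor K\rfloor$ thus has an unread message on $c$. By forward reachability (Theorem~\ref{t:cc}), the last such message is the one in the top record of the sender's monitor. So in all three cases the step and the delivery of its packet together perform the corresponding transition of $\lfloor K\rfloor$.

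\rl{In} requires $\beta_c\ge1$, and deliveries never lower $\beta_c$. By the invariant, $k_c$ is nonempty after every prefix of the link. So no pending $\mathsf{drop}$ deletes its first element, and \rl{In} commutes with the pending deliveries. \rl{RIn} commutes with them too, since it adds an element at the front of $k_c$, and each pending $\mathsf{drop}$ finds another element to delete. Both rules preserve all slacks. \rl{RGrant} commutes with the pending deliveries and raises all slacks.
\end{proof}

Theorem~\ref{t:cc} therefore applies to the network. Two runs from the same configuration end in configurations that agree after delivery if and only if the traces obtained by erasing their deliveries are causally equivalent.

\subsection{Rollback on Demand}\label{s:demand}

The semantics says which steps may be undone. We now give a procedure that undoes chosen events, called \emph{targets}. Targets may be any events other than \rl{Init}, and the procedure is started by \emph{marking} them. It uses one further packet, $\mathsf{request}$.
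\begin{itemize}
\item[(R1)] Each \rl{Out} is followed at once by \rl{Grant}, and there are no other uses of \rl{Grant}. A component with a marked event on its stack takes no forward step.
\item[(R2)] Every event above a marked event in a stack is marked. When an output on $c$ is marked, a $\mathsf{request}$ is appended to the link of $c$.
\item[(R3)] The receiver's \emph{debt} $d_c$ is the number of requests delivered minus the number of permits returned. While $d_c>0$ and $\beta_c>0$, the receiver applies \rl{RGrant}. If $d_c>0$ and $\beta_c=0$, it marks its last $d_c$ inputs on $c$.
\item[(R4)] A marked event is undone as soon as its backward rule is enabled. No other event is undone.
\end{itemize}
By (R1), a message can stand for its own permit, so the procedure causes no extra traffic until a rollback starts. Each undone output costs three packets of constant size: a request, a returned permit, and a $\mathsf{drop}$.

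We assume that each packet is delivered within one time unit. The reactions (R2)--(R4) take no time and have priority over forward steps. Without delegation, each reaction is local to one participant. Forward steps may occur at any moment, finitely many in any bounded interval.

Each execution of a forward program rule counts as a new event, which is \emph{present} until it is undone. There is a \emph{stack edge} from $e$ to $f$ if $f$ pushes a record above a record of $e$. There is a \emph{message edge} from $e$ to $f$ if $f$ matches $e$ among the events present when $f$ is performed. By Proposition~\ref{p:net} and the proof of Theorem~\ref{t:exact}, the present events always form a forward trace of the plain semantics, and in both cases $e$ stays present as long as $f$ does. A \emph{chain} is a path of such edges.

\begin{theorem}[Exact Rollback]\label{t:roll}
Suppose that all targets lie in a session with $n$ participants and are marked by time $0$. Let $Z$ be the set of events of the run that lie on chains starting at targets, including events performed after time $0$. Then $Z$ is finite, and the procedure undoes exactly the events of $Z$. It does so by time $H+n+1$, where $H$ is the largest number of message edges on a chain in $Z$.
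\end{theorem}
\begin{proof}
\emph{One channel.} Fix $c$ and omit the subscript. Inspection of (R1)--(R4) shows that the number of present marked outputs on $c$ always equals
\[
(\text{number of requests in the link})+d+\gamma+\alpha ,
\]
counting \rl{Out} and its \rl{Grant} as one step. A \emph{phase} is a maximal period in which this number is positive. Outside phases, all four terms vanish.

Consider a phase that starts with $o$ outputs present. By (R1), no output on $c$ is performed during the phase. By (R2), outputs are marked from the last one downwards. So the $j$th request of the phase is sent when output number $o-j+1$ is marked, and we call it the request \emph{for} that output. Let $i$ be the current number of present inputs on $c$. When the phase starts, $i+\beta$ plus the number of permits in the link equals $o$. These permits are delivered before the first request, and \rl{In} and \rl{RIn} preserve $i+\beta$. Once $j\ge1$ requests have been delivered, $j-d$ permits have been returned in the phase, and so
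\begin{equation}\label{e:phase}
i+\beta-d=o-j .
\end{equation}
After the reactions, $\beta=0$ or $d=0$. We obtain three facts.
\begin{enumerate}
\item[(A)] \emph{(R3) marks only inputs that match marked outputs.} If $\beta=0$, then by~\eqref{e:phase} the last $d$ inputs are those numbered above $o-j$.

\item[(B)] \emph{Every input that matches a marked output is performed and marked no later than the delivery of the request for that output.} Suppose that the $j$th request has been delivered. A further input in the phase needs $\beta\ge1$, hence $d=0$, so its number is at most $o-j$. If an input numbered above $o-j$ is present after the reactions, then $d>0$ and $\beta=0$, so (R3) has marked it. An input that is no longer present was marked earlier, by (R4).

\item[(C)] \emph{If at least $j\ge1$ requests have been delivered and $i\le o-j$, then after the reactions at least $j$ permits have been returned in the phase.} Let $j'\ge j$ requests have been delivered. The number returned is $j'-d$. It equals $j'$ if $d=0$, and $o-i$ if $\beta=0$.
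\end{enumerate}

\emph{Marking.} By (R2) and (A), only events of $Z$ are marked. Conversely, let $z\in Z$, and choose a chain from a target to $z$ with the fewest message edges. Any two events of a chain that involve the same monitor are joined by a stack edge. By minimality, the senders of the message edges and the receiver of the last one are therefore pairwise distinct. So the chain has at most $n-1$ message edges.

Along a stack edge from $e$ to $f$, the event $f$ is performed before $e$ is marked, by (R1). It is marked no later than $e$, by (R2) and (R4). Along a message edge, $f$ is marked at most one time unit after $e$, by (B). Hence every event of $Z$ is performed and marked by time $n-1$. It follows that $Z$ is finite and that all requests are delivered by time $n$.

\emph{Undoing.} For $z\in Z$, let $H(z)$ be the largest number of message edges on a chain starting at $z$. We show that $z$ is undone by time $H(z)+n+1$, by induction from the maximal events of $Z$ downwards. By that time, all events above $z$ in its stacks have been undone. If $z$ is not an output, it is then maximal, and its backward rule is enabled by Theorem~\ref{t:exact}, since that rule needs no permit and no delivery.

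Let $z$ be output number $o-j+1$ in its phase. Every input $f$ that matches $z$ has $H(f)<H(z)$, so it is undone by time $H(z)+n$. At that time $i\le o-j$, unless $z$ is already undone, and the request for $z$ has been delivered. By (C), at least $j$ permits have been returned, and they arrive within one more time unit. The later outputs on $c$ use $j-1$ of them. One remains for $z$.
\end{proof}

For the lower bound, assume that there is no delegation and that the participants of an open session have no clocks and interact only by packets. Call a rollback procedure \emph{safe} if, under all delays, it undoes an event only if the event is at or above a marked target, and only after all events above it. Packets may be of any size.

\begin{proposition}\label{p:time}
Let a safe procedure run with one target, marked at time $0$, and let every packet take one time unit. If a chain with $H$ message edges starts at the target and is present at time $0$, then the target is not undone before time $H$. If packets travel only between participants that communicate in the protocol, then for every $n\ge2$ there is an instance that needs time $H+n-1$.
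\end{proposition}
\begin{proof}
In such a system, any set of steps of a run that is downward closed under happened-before is again a run~\cite{Lam78}. Here happened-before is generated by the order of steps at each participant and by the transmission of packets.

Take a message edge from $e$ to $f$ on the chain. Consider the run formed by the steps that precede the marking, the undoing of $e$, and all steps that happen before this undoing. By safety, it contains the undoing of $f$. So the undoing of $f$ happens before that of $e$. They occur at different participants, so at least one time unit separates them. Events joined by stack edges are also undone in reverse order. Summing along the chain gives $H$.

For the second claim, let a value be passed along $\p_1,\p_2,\dots,\p_n$, and let the target be the first output. Then $H=n-1$. By the same argument, the marking at $\p_1$ happens before the undoing of the input at $\p_n$; otherwise that input would be undone in a run with no target. This requires $n-1$ successive packets. Undoing the rest of the chain takes $H$ further time units.
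\end{proof}

\subsection{Related Work}

The calculus, the use of monitors as memories, and the queues $h\star k$ are due to Mezzina and P\'erez~\cite{MP21}. Other accounts of reversible protocols use synchronous communication~\cite{TY16}, or roll back to designated choices~\cite{CDG19,MT17}. Memory stacks for threads, and causal consistency itself, go back to Danos and Krivine~\cite{DK04}. Lanese, Phillips, and Ulidowski~\cite{LPU24} isolated the lemmas from which causal consistency follows. They also showed that causal safety and liveness are separate requirements, which is why we prove Theorem~\ref{t:exact}.

The closest causal consistency theorems for asynchronous communication are those of Lanese et al.\ for Erlang~\cite{LNPV18}, of Oguchi et al.\ for FIFO channels in Go~\cite{OYYM26}, and of Melgratti et al.\ for asynchronous CCS~\cite{MMP26}. They treat features that sessions lack, such as selective receive or channels with several readers. All three identify messages by keys. In all three, as in our plain semantics, undoing a send conflicts with the delivery or consumption of its message. Theorem~\ref{t:lower} explains why: this conflict cannot be removed while the state of a channel is determined by the sends and receives performed.

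Distributed rollback has usually been obtained by adding a protocol beneath a reversible semantics. Lanese et al.~\cite{LMSS11} refine a rollback operator into asynchronous notifications, using keys. Brown and Sabry~\cite{BS16} implement reversible synchronous channels by a handshake with token bits and timestamps. Vidal~\cite{Vid24} gives an asynchronous recovery scheme for message-passing programs. In our approach the decoupled steps themselves satisfy the Loop Lemma and causal consistency. Propagating requests while blocking the affected processes, as in \S\ref{s:demand}, is a classical idea~\cite{KT87}. The packet $\mathsf{drop}$ resembles an anti-message of Time Warp~\cite{Jef85}, but it never reaches a message that has been read.

Dividing the right to decrease a shared quantity among several parties is the principle of escrow transactions~\cite{ONe86} and of the demarcation protocol~\cite{BG94}. We apply it to the number of unread messages.

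\section{Concluding Remarks}\label{s:conc}

We have proved causal consistency for asynchronous multiparty sessions directly on decoupled steps. The proof needs no atomic semantics, no global type, and no message keys. Over peer-to-peer queues, rollback creates no conflict between a sender and a receiver. The permits that achieve this are implicit in every decoupled semantics of a channel, and they suffice for exact rollback in nearly optimal time.

\subsubsection*{Extensions and Future Work}
Two synchronizations of the forward calculus remain, together with their inverses. A session is opened jointly, and a thread that uses a delegated endpoint acts together with the monitor of that endpoint. Letting monitors migrate with abstractions might remove the second. We have not revisited the correspondence in~\cite[\S3.3]{MP21} between configurations and reversible global types. Finally, Theorem~\ref{t:lower} concerns a single channel. For a given multiparty protocol, the permits of different channels may be correlated, and we leave open the least number of states in that case.

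\end{document}
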